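\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tr}{\operatorname{Tr}}

\title{Extrema of heat traces and spectral determinants on convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Dirichlet heat trace of an arbitrary convex body is strictly log-concave along every nontrivial one-parameter group of positive definite linear maps, at every time and in every dimension. The same holds for Schr\"odinger operators with convex confining potentials. No symmetry is assumed. Consequently, the heat trace has exactly one critical shape among the linear images of a given volume. We also prove a correlation inequality for heat traces. We then turn to regularized invariants. The regular simplex uniquely extremizes every finite nonzero value of the spectral zeta function on the real axis, including the Casimir energy. The determinant has a maximum on simplices in odd dimensions and a minimum in even dimensions. The extremal simplex is regular below a critical volume, and it is not regular at unit volume in any dimension $n\geq2$. On parallelepipeds, unlike on boxes, the determinant is unbounded in every dimension $n\geq2$.
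\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Let $K\subset\R^n$ be a convex body, by which we mean a nonempty bounded open convex set, and let $0<\lambda_1<\lambda_2\leq\cdots$ be the Dirichlet eigenvalues of $\Delta=-\sum_j\partial_j^2$ on $K$. The heat trace and the spectral zeta function are
\begin{equation}\label{eq:mellin}
Z_K(t)=\sum_{k\geq1}e^{-t\lambda_k},\qquad
\zeta_K(s)=\sum_{k\geq1}\lambda_k^{-s}=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}Z_K(t)\,dt,
\end{equation}
for $t>0$ and $\Re s>n/2$. For the polytopes considered below, $\zeta_K$ continues meromorphically and is regular at $0$ and $-\frac12$. The determinant and the Casimir energy are then
\[
\det\Delta_K=e^{-\zeta_K'(0)},\qquad E_{\mathrm{Cas}}(K)=\tfrac12\zeta_K(-\tfrac12).
\]

The search for shapes that extremize the determinant goes back to Osgood, Phillips and Sarnak \cite{OPS}. For flat tori it leads to the extremal problem for the heat trace, which Montgomery \cite{Mont} solved in dimension two and Sarnak and Str\"ombergsson \cite{SS} studied in higher dimensions. There the answer is intricate. In dimension three the optimal torus depends on the time \cite{LW}, and in dimension nine the densest lattice does not maximize the determinant \cite{Garg}.

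Francesconi and Rowlett \cite{FR} recently studied boxes of unit volume. They showed that the Dirichlet determinant is unbounded in dimensions $3$ to $23$, that it has a maximum when $n\geq40$, and that no box has positive Casimir energy when $n\geq39$. Their work relies on separation of variables and on convexity properties of one dimensional theta functions. This raises the question: \emph{what remains when the variables do not separate?}

Our main result is that for the Dirichlet heat trace, convexity of the domain is all that is needed. We state it for potentials as well. A \emph{convex potential} is a convex function $V\colon\R^n\to(-\infty,\infty]$ that tends to infinity at infinity and for which $\Omega=\{V<\infty\}$ is open and nonempty. We write $Z_V(t)=\tr e^{-t(\Delta+V)}$, with the Dirichlet condition on $\partial\Omega$. A convex body is the case $\Omega=K$ and $V|_K=0$.

\begin{thm}[Log-concavity of the heat trace]\label{th:main}
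Let $K\subset\R^n$ be a convex body, $t>0$, and $H\neq0$ a real symmetric $n\times n$ matrix. Then
\[
\tau\longmapsto\log Z_{e^{\tau H}K}(t)
\]
is strictly concave on $\R$. More generally, $\tau\mapsto\log Z_{V\circ e^{-\tau H}}(t)$ is strictly concave for every convex potential $V$.
\end{thm}

\begin{cor}[Uniqueness of the extremum]\label{cor:main}
Let $K$ be a convex body and $t>0$.
\begin{enumerate}
\item On the matrices with $|\det T|=1$, the function $T\mapsto Z_{TK}(t)$ has exactly one critical point up to left multiplication by orthogonal matrices. It is the global maximum.
\item If the linear parts of the isometries of $K$ act irreducibly on $\R^n$, then this point is $T=I$, for every $t$.
\item For symmetric $H$ and real $s>n/2$, the function $\tau\mapsto\zeta_{e^{\tau H}K}(s)$ is log-concave, and $\tau\mapsto\lambda_1(e^{\tau H}K)$ is log-convex.
\end{enumerate}
\end{cor}

For centrally symmetric bodies, concavity in Theorem \ref{th:main} follows from the Gaussian (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}; see also \cite{LLS} for logarithmic Brunn--Minkowski inequalities in that setting. The (B)-theorem is false without symmetry \cite{NT}, even for sets with Gaussian barycenter at the origin \cite{CR}. The closest earlier result is due to Faifman and Polterovich \cite{FP}. They proved the assertion about $\lambda_1$ in Corollary \ref{cor:main} for all convex bodies by a quantitative analysis of conditioned Brownian motion, and thereby answered a question of Schmuckenschl\"ager. Their inequality is the limit $t\to\infty$ of Theorem \ref{th:main}.

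The proof rests on the fact that a trace is an integral over closed loops. Moving the starting point of a loop is a symmetry of that integral, whatever the shape of $K$, and it can take the place of central symmetry. The same observation, combined with a theorem of Nakamura and Tsuji \cite{NaTs}, gives a heat trace counterpart of Lieb's inequality for the first eigenvalue of an intersection \cite{Lieb}.

\begin{thm}[Correlation of heat traces]\label{th:corr}
For all convex bodies $K,L\subset\R^n$ and all $t>0$, with $Z_\emptyset=0$,
\[
\int_{\R^n}Z_{K\cap(L+y)}(t)\,dy\ \geq\ (4\pi t)^{n/2}Z_K(t)Z_L(t).
\]
\end{thm}

A comparison of heat traces does not by itself compare regularized invariants, because the subtracted terms depend on the shape. For simplices, the loop method reaches these invariants too. From now on $n\geq2$, and uniqueness is up to congruence.

\begin{thm}[Zeta function and Casimir energy of simplices]\label{th:zeta}
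Let $\cT$ range over the simplices in $\R^n$ of a given volume. The poles of $\zeta_\cT$ are $\frac12,1,\dots,\frac n2$, and its real zeros are the negative integers. For every other real $s$, the regular simplex uniquely maximizes $\zeta_\cT(s)$ if $s>n/2$ and uniquely minimizes $|\zeta_\cT(s)|$ if $s<n/2$. In particular, $(-1)^nE_{\mathrm{Cas}}(\cT)$ is positive and is uniquely minimized by the regular simplex.
\end{thm}

For $s>n/2$ the inequality also follows from Steiner symmetrization \cite{BLL}. The sign of the Casimir energy agrees with Schaden's inclusion--exclusion argument for Brownian loops \cite{Sch}. Explicit values for integrable tetrahedra were computed in \cite{AMK}.

\begin{thm}[Determinant of simplices]\label{th:det}
On simplices in $\R^n$ of volume $v$, the determinant attains a maximum and has infimum zero if $n$ is odd. It attains a minimum and is unbounded above if $n$ is even. There is a critical volume $v_n\in(0,1)$ such that this extremum is attained only by the regular simplex if $v<v_n$, and is not attained by it if $v>v_n$.
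\end{thm}

For triangles of unit area, Kalvin \cite{Kal} found this loss of symmetry from an explicit formula for the determinant; see also \cite{AS}. Our last result shows that the high dimensional phenomena in \cite{FR} depend on the angles being right angles.

\begin{thm}[Parallelepipeds]\label{th:par}
For every $n\geq2$, the Dirichlet determinant is unbounded above on parallelepipeds of unit volume, and some parallelepiped has positive Casimir energy.
\end{thm}

\subsection{Structure of the paper}
Section \ref{s:convex} contains the proofs of Theorem \ref{th:main}, Corollary \ref{cor:main} and Theorem \ref{th:corr}. In \S\ref{s:simplex} we write the zeta function of a simplex in terms of the moments of one random variable and prove Theorem \ref{th:zeta}. Theorem \ref{th:det} is proved in \S\ref{s:global} and \S\ref{s:critical}, and Theorem \ref{th:par} in \S\ref{s:par}. In \S\ref{s:end} we discuss the Casimir energy and what remains open. Appendix \ref{app} proves the Gaussian inequality that we use.

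\section{Convex bodies and convex potentials}\label{s:convex}

Let $\beta\colon[0,1]\to\R^n$ be the Brownian bridge from $0$ to $0$ with covariance $2(\min(r,r')-rr')I$. Fix $t>0$ and a convex potential $V$. Then $V$ is continuous on $\Omega$, and
\begin{equation}\label{eq:growth}
V(x)\geq c|x|-C
\end{equation}
for some $c,C>0$. For a continuous loop $\omega$ set
\[
\Phi(\omega)=\int_{\R^n}\exp\Bigl(-t\int_0^1V(x+\sqrt t\,\omega_r)\,dr\Bigr)dx,
\]
where the integrand is zero if $x+\sqrt t\,\omega$ leaves $\Omega$. The Feynman--Kac formula \cite{SimF} and a change of the variable $x$ give, for invertible $T$,
\begin{equation}\label{eq:FK}
Z_{V\circ T^{-1}}(t)=(4\pi t)^{-n/2}\,|\det T|\;\E\,\Phi(T^{-1}\beta).
\end{equation}
For a convex body, $\Phi(\omega)$ is the volume of $\{x: x+\sqrt t\,\omega\subset K\}$.

We discretize the loop through its increments. For $m\geq2$ let
\[
\cW_m=\{\xi=(\xi_1,\dots,\xi_m)\in(\R^n)^m:\ \xi_1+\dots+\xi_m=0\},\qquad S_j=\xi_1+\dots+\xi_j.
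\]
The vectors $\xi_j=\sqrt{m/2}\,(\beta_{j/m}-\beta_{(j-1)/m})$ form a standard Gaussian vector in $\cW_m$. An $n\times n$ matrix acts on $\cW_m$ by acting on each $\xi_j$. Define
\[
\Phi_m(\xi)=\int_{\R^n}\exp\Bigl(-\frac tm\sum_{j=1}^mV\bigl(x+\sqrt{2t/m}\,S_j\bigr)\Bigr)dx,
\]
\[
Z_m(T)=(4\pi t)^{-n/2}|\det T|\;\E\,\Phi_m(T^{-1}\xi),
\]
and let $\sigma(\xi_1,\dots,\xi_m)=(\xi_2,\dots,\xi_m,\xi_1)$ be the cyclic shift.

\begin{prop}\label{prop:loop}
The shift $\sigma$ is an orthogonal map of $\cW_m$ of finite order. It has no nonzero fixed vector, and it commutes with every $n\times n$ matrix. The function $\Phi_m$ is bounded, log-concave, positive near $0$, and invariant under $\sigma$. Moreover, $Z_m(T)\to Z_{V\circ T^{-1}}(t)$ as $m\to\infty$.
\end{prop}

\begin{proof}
A fixed vector has equal entries with sum zero, so it vanishes. The other properties of $\sigma$ are clear.

H\"older's inequality gives $\Phi_m\leq\int e^{-tV}$, and $\Phi_m>0$ near $0$ because $\Omega$ is open. The integrand is log-concave in $(x,\xi)$. Pr\'ekopa's theorem, that marginals of log-concave functions are log-concave \cite{BL}, shows that $\Phi_m$ is log-concave. The partial sums of $\sigma\xi$ are
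\[
S_2-S_1,\ \dots,\ S_m-S_1,\ S_1-S_1.
\]
They are a permutation of the $S_j$, translated by $-S_1$. The integral over $x$ absorbs the translation, so $\Phi_m\circ\sigma=\Phi_m$.

For the convergence it suffices to take $T=I$. Fix a loop $\omega$. If $x+\sqrt t\,\omega\subset\Omega$, the Riemann sums in the exponent converge. If $x+\sqrt t\,\omega\not\subset\overline\Omega$, the integrand vanishes for large $m$. The remaining points lie on the boundary of the convex set $\{x:x+\sqrt t\,\omega\subset\overline\Omega\}$, which is a null set. By \eqref{eq:growth}, the integrands are at most $\exp(tC-tc|x|+t^{3/2}c\|\omega\|_\infty)$. With $\omega=\beta$ this is integrable in $x$ and $\beta$, so dominated convergence applies.
\end{proof}

The next lemma is the (B)-theorem of \cite{CFM} with $-I$ replaced by another symmetry. Barthe and Cordero-Erausquin \cite{BC} observed that the argument needs only a symmetry group without fixed vectors. We include the proof in Appendix \ref{app}.

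\begin{lem}\label{lem:B}
Let $\xi$ be a standard Gaussian vector in a Euclidean space $\cW$. Let $\sigma$ be an orthogonal map of finite order with no nonzero fixed vector, and let $H$ be a symmetric map commuting with $\sigma$. If $\phi\geq0$ is bounded, log-concave, $\sigma$-invariant and not almost everywhere zero, then $\tau\mapsto\log\E\,\phi(e^{-\tau H}\xi)$ is concave.
\end{lem}

To obtain strict concavity we need two more facts.

\begin{lem}\label{lem:analytic}
The function $T\mapsto Z_{V\circ T^{-1}}(t)$ is real analytic.
\end{lem}

\begin{proof}
Put $A=T^{-1}T^{-\top}$, $f=e^{-tV/2m}$ and $D=-i\nabla$. Writing out the finite dimensional distributions of the bridge gives
\[
Z_m(T)=\tr\bigl(f\,e^{-\frac tmD\cdot AD}f\bigr)^m.
\]
The right side is holomorphic on the complex symmetric matrices $A$ with $\Re A$ positive definite. We use the Schatten norm bound $\|f(x)g(D)\|_p\leq(2\pi)^{-n/p}\|f\|_p\|g\|_p$ for $p\geq2$ \cite[Theorem 4.1]{SimT}. With $p=2m$ and $g(k)=e^{-tk\cdot Ak/2m}$, H\"older's inequality for traces yields
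\[
|Z_m|\leq(2\pi)^{-n}\int e^{-tV(x)}dx\int e^{-t\,k\cdot(\Re A)k}\,dk.
\]
This bound does not depend on $m$. By Montel's theorem a subsequence converges to a holomorphic function of $A$. By Proposition \ref{prop:loop}, this function equals the heat trace for real $A$.
\end{proof}

\begin{lem}\label{lem:decay}
There is a function $z\colon(0,\infty)\to(0,\infty)$, depending on $V$ and $t$, such that $z(\ell)/\ell$ is bounded, $z(\ell)=O(\ell^k)$ as $\ell\to0$ for every $k$, and
\[
Z_{V\circ e^{-H}}(t)\leq e^{tC}\prod_{i=1}^nz(e^{h_i})
\]
for every symmetric $H$ with eigenvalues $h_1,\dots,h_n$.
\end{lem}

\begin{proof}
Put $c'=c/\sqrt n$. In orthonormal coordinates that diagonalize $H$, \eqref{eq:growth} gives $V(e^{-H}x)\geq c'\sum_ie^{-h_i}|x_i|-C$. By \eqref{eq:FK}, the inequality holds when $z(\ell)$ is the heat trace of $-d^2/dx^2+c'|x|/\ell$ on $\R$. Jensen's inequality in \eqref{eq:FK} gives
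\[
z(\ell)\leq(4\pi t)^{-1/2}\int_\R e^{-tc'|x|/\ell}dx,
\]
a constant multiple of $\ell$. By scaling, $z(\ell)=\sum_k e^{-t\ell^{-2/3}\mu_k}$ with $0<\mu_1\leq\mu_2\leq\cdots$ independent of $\ell$. Thus $z(\ell)\leq z(1)e^{-t\mu_1(\ell^{-2/3}-1)}$ for $\ell\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{prop:loop} and Lemma \ref{lem:B}, the function
\[
\log Z_m(e^{\tau H})=-\tfrac n2\log(4\pi t)+\tau\tr H+\log\E\,\Phi_m(e^{-\tau H}\xi)
\]
is concave in $\tau$. Hence so is its limit $F(\tau)=\log Z_{V\circ e^{-\tau H}}(t)$. If $F$ were affine on an interval, it would be affine on $\R$ by Lemma \ref{lem:analytic}. But $H$ has an eigenvalue $h\neq0$, and Lemma \ref{lem:decay} shows that $F(\tau)/|\tau|\to-\infty$ as $\tau h\to-\infty$. Therefore $F$ is strictly concave.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Write $T=Oe^H$ with $O$ orthogonal and $H$ symmetric and traceless. By Lemma \ref{lem:decay}, $Z_{TK}(t)=Z_{e^HK}(t)\to0$ as $\|H\|\to\infty$, so a maximum exists. Let $T_0$ be any critical point, and now write $T=Oe^HT_0$. If $H\neq0$, the function $\tau\mapsto\log Z_{e^{\tau H}T_0K}(t)$ is strictly concave and has derivative zero at $\tau=0$. Hence $Z_{TK}(t)<Z_{T_0K}(t)$, which proves (1).

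If $O$ is the linear part of an isometry of $K$, then $T_0O$ is also a maximum. By (1), $O$ commutes with $T_0^\top T_0$. Under the hypothesis of (2) this symmetric matrix must be scalar, so it is $I$.

For (3), note that $Z_{e^{\tau H}K}(e^u)=Z_{e^{\tau H-uI/2}K}(1)$. By Theorem \ref{th:main}, this is log-concave on every line in the $(\tau,u)$-plane. Substitute $t=e^u$ in \eqref{eq:mellin} and apply Pr\'ekopa's theorem to see that $\zeta_{e^{\tau H}K}(s)$ is log-concave. Finally, $\log\lambda_1=-\lim_{s\to\infty}s^{-1}\log\zeta(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:corr}]
Nakamura and Tsuji \cite{NaTs} proved that
\[
\PP(\xi\in C_1\cap C_2)\geq\PP(\xi\in C_1)\,\PP(\xi\in C_2)
\]
for a standard Gaussian vector $\xi$ and convex sets $C_1,C_2$ with nonempty interior that satisfy $\E[\xi\mathbf 1_{C_i}(\xi)]=0$.

Let $\Phi_m^K$ and $\Phi_m^L$ be the functions associated with $K$ and $L$. They are continuous, so their strict superlevel sets are open, convex and $\sigma$-invariant. For such a set $C_i$, the vector $\E[\xi\mathbf 1_{C_i}(\xi)]$ is fixed by $\sigma$ and therefore vanishes. Integrating over the two levels gives $\E[\Phi_m^K\Phi_m^L]\geq\E\Phi_m^K\,\E\Phi_m^L$. By bounded convergence, the same holds for $\Phi^K$ and $\Phi^L$. Fubini's theorem gives
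\[
\Phi^K(\omega)\Phi^L(\omega)=\int_{\R^n}\Phi^{K\cap(L+y)}(\omega)\,dy,
\]
and \eqref{eq:FK} completes the proof.
\end{proof}

\section{Simplices}\label{s:simplex}

Let $\cT$ be a simplex with barycentric coordinates $\ell_0,\dots,\ell_n$, and put $a_i=\nabla\ell_i$. Then $\sum_ia_i=0$. For a loop or a finite set of points $\omega$, define
\[
\rho(\omega)=-\sum_{i=0}^n\min_r\langle a_i,\omega_r\rangle,\qquad\text{and let}\quad R=\rho(\beta).
\]
The function $\rho$ is nonnegative, convex, positively homogeneous and translation invariant.

Let $M$ and $Y$ be the maximum and the range of one coordinate of $\beta$. We use the classical facts that $\PP(M>y)=e^{-y^2}$ for $y\geq0$ and that $Y$ has finite moments of all real orders \cite{BPY}. The $i$th summand of $R$ has the law of $|a_i|M$. Since $\sum_{j\neq i}a_j=-a_i$, the other summands add up to at least $\max_r\langle a_i,\beta_r\rangle$. Consequently,
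\begin{equation}\label{eq:ER}
\E R=\frac{\sqrt\pi}2\sum_{i=0}^n|a_i|,\qquad R\geq|a_i|Y_i,
\end{equation}
where each $Y_i$ has the law of $Y$. In particular, $\E R^p$ is an entire function of $p$. We write $\|R\|_p=(\E R^p)^{1/p}$.

\begin{prop}\label{prop:zeta}
For every simplex $\cT\subset\R^n$,
\begin{align}
Z_\cT(t)&=\frac{|\cT|}{(4\pi t)^{n/2}}\,\E\,(1-\sqrt t\,R)_+^n,\label{eq:Zs}\\
\zeta_\cT(s)&=\frac{n!\,|\cT|}{(4\pi)^{n/2}}\cdot\frac{\E R^{n-2s}}{\Gamma(s+1)\prod_{j=1}^n(2s-j)}.\label{eq:zs}
\end{align}
Let $\gamma$ be Euler's constant and $\log r_n=\frac\gamma2+\sum_{j=1}^n\frac1j$. Then
\begin{equation}\label{eq:ds}
E_{\mathrm{Cas}}(\cT)=\frac{(-1)^n|\cT|\,\E R^{n+1}}{(n+1)(4\pi)^{(n+1)/2}},\qquad
\log\det\Delta_\cT=\frac{2(-1)^n|\cT|}{(4\pi)^{n/2}}\,\E\Bigl[R^n\log\frac R{r_n}\Bigr].
\end{equation}
\end{prop}

\begin{proof}
We have $x+\omega\subset\cT$ if and only if $\ell_i(x)>-\min_r\langle a_i,\omega_r\rangle$ for all $i$. Since $\sum_i\ell_i=1$, these points form a homothetic copy of $\cT$ with ratio $(1-\rho(\omega))_+$. Thus \eqref{eq:FK} gives \eqref{eq:Zs}. For $\Re s>n/2$, the substitution $y=\sqrt t\,R$ gives
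\[
\int_0^\infty t^{s-1-n/2}(1-\sqrt t\,R)^n_+\,dt
=2R^{n-2s}\int_0^1y^{2s-n-1}(1-y)^n\,dy
=\frac{2\,n!\,R^{n-2s}}{\prod_{j=0}^n(2s-j)}.
\]
This proves \eqref{eq:zs} and provides the continuation. Evaluating at $s=-\frac12$ and differentiating at $s=0$ gives \eqref{eq:ds}.
\end{proof}

For an interval, \eqref{eq:zs} is the known expression of the Riemann zeta function through the range of the bridge \cite{BPY}.

Let $\cT_0$ be the regular simplex of unit volume centered at the origin, with associated objects $a_i^0$, $\rho_0$ and $R_0$. Its symmetry group $G$ acts irreducibly on $\R^n$. Every simplex of unit volume is congruent to $\cT=e^H\cT_0$ for some traceless symmetric $H$. In that case $a_i=e^{-H}a_i^0$ and $R=\rho_0(e^{-H}\beta)$. We use this parametrization for the rest of the section.

\begin{lem}\label{lem:dom}
We have $\PP(R\leq r)\leq\PP(R_0\leq r)$ for every $r>0$. If $H\neq0$, then
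\[
N(p)=\int_0^\infty\bigl(\PP(R_0\leq r)-\PP(R\leq r)\bigr)r^{p-1}dr
\]
is finite, positive, smooth and log-convex on $\R$, and
\begin{equation}\label{eq:N}
\E R^p-\E R_0^p=pN(p),\qquad p\in\R.
\end{equation}
\end{lem}

\begin{proof}
Let $C_m$ be the set of $\xi\in\cW_m$ with $\sqrt{2/m}\,\rho_0(S_1,\dots,S_m)\leq r$. It is a convex neighborhood of $0$. As in Proposition \ref{prop:loop}, it is $\sigma$-invariant. By Lemma \ref{lem:B}, $f(\tau)=\PP(e^{-\tau H}\xi\in C_m)$ is log-concave. Since $\tr H=0$, the function $f(\tau)$ is a constant multiple of $\int_{C_m}e^{-|e^{\tau H}\xi|^2/2}d\xi$. Hence
\[
f'(0)=-\tr(H\Sigma),\qquad\Sigma=\E\Bigl[\mathbf 1_{C_m}(\xi)\sum_j\xi_j\xi_j^\top\Bigr].
\]
The set $C_m$ is also $G$-invariant, so $\Sigma$ is scalar and $f'(0)=0$. Therefore $f(1)\leq f(0)$. Along $m=2^k$, the two events decrease to $\{R\leq r\}$ and $\{R_0\leq r\}$. This proves the first assertion.

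If $H\neq0$, then $Z_\cT\neq Z_{\cT_0}$ by Corollary \ref{cor:main}. By \eqref{eq:Zs}, the laws of $R$ and $R_0$ differ, so $N>0$. Finiteness and smoothness hold because all moments are finite, and log-convexity is H\"older's inequality. Integration by parts gives \eqref{eq:N}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:zeta}]
By scaling we may assume that the volume is one. Since $\E R^{n-2s}>0$ for real $s$, the poles and real zeros can be read off from \eqref{eq:zs}. If $H\neq0$, then by \eqref{eq:N} the difference $\E R^{n-2s}-\E R_0^{n-2s}$ has the sign of $n-2s$. This gives the extremal properties. The sign of the Casimir energy is given by \eqref{eq:ds}.
\end{proof}

\subsection{Degenerating simplices and global extrema}\label{s:global}
Dilating $\cT$ to volume $v$ multiplies $R$ by $v^{-1/n}$. By \eqref{eq:ds},
\begin{equation}\label{eq:Psi}
\log\det\Delta_{v^{1/n}\cT}=\frac{2(-1)^n}{(4\pi)^{n/2}}\Psi_v(H),\qquad
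\Psi_v(H)=\E\Bigl[R^n\log\frac{R}{r_nv^{1/n}}\Bigr].
\end{equation}

\begin{prop}\label{prop:proper}
The functions $\Psi_v(H)$ and $\E R^n$ are continuous in $H$ and tend to $+\infty$ as $\|H\|\to\infty$.
\end{prop}

\begin{proof}
Continuity follows from dominated convergence. The vectors $a_i^0$ have equal length, and their directions $u_i$ satisfy $\sum_iu_iu_i^\top=\frac{n+1}nI$. Since $|e^{-H}u_i|\geq\langle u_i,e^{-H}u_i\rangle$, formula \eqref{eq:ER} gives
\begin{equation}\label{eq:first}
\E R\geq\frac{\tr e^{-H}}n\,\E R_0.
\end{equation}
As $\|H\|\to\infty$ with $\tr H=0$, it follows that $\max_i|a_i|\to\infty$. By \eqref{eq:ER}, $R\to\infty$ in probability. The two functions of $R$ whose expectations we take are bounded below and tend to infinity with $R$.
\end{proof}

\subsection{The critical volume}\label{s:critical}
Let $H\neq0$. By \eqref{eq:N} and its derivative at $p=n$,
\begin{equation}\label{eq:diff}
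\Psi_v(H)-\Psi_v(0)=N(n)\bigl(w(H)-\log v\bigr),\qquad
w(H)=1+n\frac{N'(n)}{N(n)}-n\log r_n.
\end{equation}
We define $v_n=\exp\inf_{H\neq0}w(H)$.

\begin{lem}\label{lem:pos}
We have $v_n>0$.
\end{lem}

\begin{proof}
By log-convexity, $N'(n)/N(n)\geq\frac12\log\bigl(N(1)/N(-1)\bigr)$. It therefore suffices to find $c_n,C_n>0$ with
\[
N(1)\geq c_n\min(1,\|H\|^2),\qquad N(-1)\leq C_n\min(1,\|H\|^2).
\]
The first bound follows from \eqref{eq:N} and \eqref{eq:first}, because $\tr e^{-H}-n=\sum_i(e^{-h_i}-1+h_i)$.

For the second we average over $G$, as in Laugesen and Siudeja \cite{LS}. The Laplacian on $\cT$ is unitarily equivalent to $-\operatorname{div}A\nabla$ on $\cT_0$, where $A=e^{-2H}$. Let $(\varphi_k)$ be an orthonormal basis of Dirichlet eigenfunctions of $\cT_0$, and let $O\in G$ and $s>n/2$. Computing the trace in the basis $(\varphi_k\circ O)$ and using Jensen's inequality gives
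\[
\zeta_\cT(s)\geq\sum_k\Bigl(\int_{\cT_0}\langle OAO^\top\nabla\varphi_k,\nabla\varphi_k\rangle\Bigr)^{-s}.
\]
The average of $OAO^\top$ over $G$ is $\frac{\tr A}nI$. By Jensen's inequality again, $\zeta_\cT(s)\geq(\frac{\tr A}n)^{-s}\zeta_{\cT_0}(s)$. Taking $s=\frac{n+1}2$ in \eqref{eq:zs}, we obtain
\[
N(-1)=\E R_0^{-1}-\E R^{-1}\leq\Bigl(1-\Bigl(\frac{\tr e^{-2H}}n\Bigr)^{-\frac{n+1}2}\Bigr)\E R_0^{-1}.
\]
The right side is bounded, and it is $O(\|H\|^2)$ near $0$ because $\tr H=0$.
\end{proof}

To prove that $v_n<1$, we show that $R$ is fairly concentrated.

\begin{lem}\label{lem:ent}
For every simplex,
\[
0\leq\frac{\E[R^n\log R]}{\E R^n}-\log\|R\|_n\leq\eta_n,\qquad\eta_n=\min\Bigl\{\frac n{2(n-1)},\frac n{4\pi}\Bigr\}.
\]
\end{lem}

\begin{proof}
Call the middle expression $\eta$. It equals $n\frac d{dq}\log\|R\|_q$ at $q=n$, so it is nonnegative. We use two standard inequalities for Gaussian measures \cite[\S5.5]{Bog}.

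Let $U_\theta f(\beta)=\E'f(\theta\beta+\sqrt{1-\theta^2}\,\beta')$, where $\E'$ integrates over an independent copy $\beta'$. Nelson's inequality states that $\|U_\theta f\|_q\leq\|f\|_n$ when $q\geq n$ and $\theta^2=\frac{n-1}{q-1}$. Convexity and homogeneity of $\rho$ give $U_\theta R\geq\theta R$. Hence $\|R\|_q\leq\bigl(\frac{q-1}{n-1}\bigr)^{1/2}\|R\|_n$. Differentiating at $q=n$ gives $\eta\leq\frac n{2(n-1)}$.

The Cameron--Martin norm of a loop $h$ of length $\ell$ satisfies $\|h\|^2=\frac12\int_0^1|h'|^2\geq\ell^2/2$. The loop lies in the ball of radius $\ell/4$ about the midpoint of two points that bisect its length. Thus $\rho(h)\leq\frac\ell4\sum_i|a_i|$. By subadditivity and \eqref{eq:ER}, the Cameron--Martin gradient of $R$ satisfies
\[
|\nabla R|^2\leq\frac18\Bigl(\sum_i|a_i|\Bigr)^2=\frac{(\E R)^2}{2\pi}.
\]
The logarithmic Sobolev inequality $\E[f^2\log(f^2/\E f^2)]\leq2\E|\nabla f|^2$, with $f=R^{n/2}$, now gives
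\[
n\eta\,\E R^n\leq\frac{n^2}{4\pi}(\E R)^2\,\E R^{n-2}\leq\frac{n^2}{4\pi}\E R^n.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:one}
For every $n\geq2$ we have $v_n<1$.
\end{lem}

\begin{proof}
Put $d_n=\log(r_n/\|R_0\|_n)$. Given $\kappa>1$, Proposition \ref{prop:proper} provides $H$ with $\E R^n=\kappa\,\E R_0^n$. By Lemma \ref{lem:ent},
\[
\Psi_1(H)\leq\kappa\Bigl(\eta_n+\frac{\log\kappa}n-d_n\Bigr)\E R_0^n,\qquad\Psi_1(0)\geq-d_n\E R_0^n.
\]
By \eqref{eq:diff}, it suffices to find $\kappa$ with
\begin{equation}\label{eq:crit}
\Bigl(1-\frac1\kappa\Bigr)d_n>\eta_n+\frac{\log\kappa}n.
\end{equation}

The height $h=1/|a_i^0|$ of $\cT_0$ satisfies $h^n=n!\,(n+1)^{(n-1)/2}n^{-n/2}$. By Stirling's lower bound for $n!$,
\[
\Bigl(\frac{n+1}h\Bigr)^n\leq\frac{\sqrt{e(n+1)}\,n^n}{n!}\leq e^n\sqrt{\frac{e(n+1)}{2\pi n}}\leq e^n.
\]
Minkowski's inequality gives $\|R_0\|_n\leq e\|M\|_n$. Recall that $\E M^{2k}=k!$.

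For $n=3,4$ we use $\|M\|_n\leq\|M\|_4=2^{1/4}$. For $n\geq5$ we take $k=\lceil n/2\rceil$ and use $\|M\|_n^2\leq(k!)^{1/k}\leq\frac{k+1}2\leq\frac{n+3}4$. This gives
\[
d_n\geq\frac\gamma2+\sum_{j=2}^n\frac1j-\frac12\log\frac{n+3}4,
\]
which increases with $n$. For $n=2$, the corner formula \cite{BS} gives $\zeta_{\cT_0}(0)=\frac13$, so $\E R_0^2=4\pi/3$ by \eqref{eq:zs}. The following table verifies \eqref{eq:crit}. In the last row we use $\eta_n\leq\frac58$.
\[
\begin{array}{ccccc}
\toprule
n&d_n\geq&\kappa&\text{left side}\geq&\text{right side}\leq\\
\midrule
2&1.072&2&0.536&0.506\\
3&0.948&3&0.632&0.605\\
4&1.198&3&0.798&0.593\\
\geq5&1.225&7&1.050&1.015\\
\bottomrule
\end{array}
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:det}]
By Proposition \ref{prop:proper}, $\Psi_v$ attains a minimum and is unbounded above. Together with \eqref{eq:Psi}, this proves the first two assertions. Lemmas \ref{lem:pos} and \ref{lem:one} give $0<v_n<1$. By \eqref{eq:diff}, we have $\Psi_v(H)>\Psi_v(0)$ for all $H\neq0$ if $v<v_n$, and $\Psi_v(H)<\Psi_v(0)$ for some $H$ if $v>v_n$.
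\end{proof}

\section{Parallelepipeds}\label{s:par}

For a basis $a=(a_1,\dots,a_n)$ of $\R^n$, let $P=\{x:0<\langle a_i,x\rangle<1\text{ for all }i\}$. Its volume is $|\det a|^{-1}$. Let $R_i$ be the range of $\langle a_i,\beta\rangle$, let $R_*=\max_iR_i$, and let $q_k$ be the $k$th elementary symmetric polynomial in $R_1,\dots,R_n$. Put $c_P=(4\pi)^{-n/2}|P|$.

\begin{prop}\label{prop:par}
We have
\begin{align}
\zeta_P(-\tfrac12)&=\frac{c_P}{\sqrt\pi}\,\E\int_0^{R_*}\prod_{i=1}^n(y-R_i)\,dy,\label{eq:casP}\\
\log\det\Delta_P&=c_P\,\E\Bigl[2\sum_{k=0}^{n-1}\frac{(-1)^k}{n-k}q_kR_*^{n-k}+(-1)^nq_n(2\log R_*-\gamma)\Bigr].\label{eq:detP}
\end{align}
\end{prop}

\begin{proof}
Formula \eqref{eq:FK} gives $Z_P(t)=c_Pt^{-n/2}\,\E\prod_i(1-\sqrt t\,R_i)_+$. The product vanishes for $\sqrt t\geq1/R_*$. Expanding it for smaller $t$ and integrating, we find for $\Re s>n/2$
\[
\zeta_P(s)=\frac{2c_P}{\Gamma(s)}\sum_{k=0}^n\frac{(-1)^k\,\E[q_kR_*^{n-k-2s}]}{2s-n+k}.
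\]
The expectations are entire in $s$. Evaluate at $s=-\frac12$ and differentiate at $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:par}]
By dominated convergence, the expectations in \eqref{eq:casP} and \eqref{eq:detP} extend continuously to all nonzero $n$-tuples $a$, including linearly dependent ones. Denote the second by $D(a)$. For $\lambda>0$,
\begin{equation}\label{eq:scale}
D(\lambda b)=\lambda^n\bigl(D(b)+2(-1)^n\log\lambda\;\E q_n(b)\bigr).
\end{equation}
Let $e_1,\dots,e_n$ be the standard basis. Put $b_1=e_1$ and $b_j=e_1+\varepsilon e_j$ for $2\leq j\leq n$, except that $b_n=\varepsilon e_n$ when $n$ is odd. In both cases $\det b=\varepsilon^{n-1}$. Thus $a=\lambda b$, with $\lambda=\varepsilon^{-(n-1)/n}$, defines a parallelepiped of unit volume. We let $\varepsilon\to0$.

If $n$ is even, every $R_i(b)$ tends to the range $Y$ of the first coordinate of $\beta$. Hence $\E q_n(b)\to\E Y^n>0$, and \eqref{eq:scale} tends to $+\infty$. The expectation in \eqref{eq:casP}, evaluated at $b$, tends to $\E\int_0^Y(y-Y)^ndy>0$.

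If $n$ is odd, then $R_i(b)\to Y$ for $i<n$, while $R_n(b)\to0$ and $\E q_n(b)=O(\varepsilon)$. Therefore
\[
\lambda^{-n}D(\lambda b)\longrightarrow2\,\E Y^n\sum_{k=0}^{n-1}\frac{(-1)^k}{n-k}\binom{n-1}k
=2\,\E Y^n\int_0^1(y-1)^{n-1}dy>0,
\]
and again $D(\lambda b)\to+\infty$. The expectation in \eqref{eq:casP} tends to $\E\int_0^Yy(y-Y)^{n-1}dy>0$.
\end{proof}

\section{Casimir energy and shape}\label{s:end}

Formula \eqref{eq:casP} shows what is special about boxes. For a box the ranges $R_i$ are independent, and in high dimensions the expectation is never positive \cite{FR}. Shearing correlates the ranges. When the faces are nearly parallel, the ranges can be made nearly equal, and then a parity decides the sign of the integrand. For a simplex there is only one random variable to begin with, so the parity of the dimension decides the sign for every shape.

Formula \eqref{eq:ds} explains why the Casimir energy and the determinant select different simplices. The first is the mean of a monotone function of $R$, so Lemma \ref{lem:dom} applies directly. The second is the mean of a function that first decreases and then increases. Changing the volume moves the law of $R$ from one side to the other.

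We have not determined $v_n$, nor the extremal simplices for $v>v_n$. Our method also gives no Neumann analogue of Theorem \ref{th:main}, since reflection at the boundary is not described by a log-concave weight on free loops.

\appendix

\section{The Gaussian inequality}\label{app}

The argument below is that of \cite{CFM}, with the modification from \cite{BC}.

\begin{proof}[Proof of Lemma \ref{lem:B}]
Convolution with a narrow centered Gaussian preserves the hypotheses, and concavity passes to limits. We may therefore assume that $\phi$ is smooth and positive. The function $\phi\circ e^{-\tau H}$ satisfies the same hypotheses, so it suffices to bound the second derivative at $\tau=0$.

Let $\mu=e^{-W}dx$ be the probability measure proportional to $\phi(x)e^{-|x|^2/2}dx$. Then $\nabla^2W\geq I$, and $\mu$ is $\sigma$-invariant. Up to an affine function of $\tau$, our function equals $\log\int\phi(x)e^{-|e^{\tau H}x|^2/2}dx$. With $q(x)=\langle Hx,x\rangle$, its second derivative at $0$ is
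\begin{equation}\label{eq:second}
\operatorname{Var}_\mu(q)-2\int|Hx|^2d\mu=\operatorname{Var}_\mu(q)-\frac12\int|\nabla q|^2d\mu.
\end{equation}

Let $\mathcal Lu=\sum_j\partial_j^2u-\langle\nabla W,\nabla u\rangle$, and let $u\in C_c^\infty$ be $\sigma$-invariant. The vector $\int\nabla u\,d\mu$ is fixed by $\sigma$, so it vanishes. Since $\nabla^2W\geq I$, we have the Poincar\'e inequality $\operatorname{Var}_\mu(f)\leq\int|\nabla f|^2d\mu$ \cite{BL}. Applied to each $\partial_ju$, it gives $\int|\nabla u|^2d\mu\leq\int|\nabla^2u|^2d\mu$. Bochner's identity then yields
\[
\int(\mathcal Lu)^2d\mu=\int\bigl(|\nabla^2u|^2+\langle\nabla^2W\nabla u,\nabla u\rangle\bigr)d\mu\geq2\int|\nabla u|^2d\mu.
\]
Consequently, with norms in $L^2(\mu)$,
\begin{equation}\label{eq:dual}
\int q\,\mathcal Lu\,d\mu=-\int\langle\nabla q,\nabla u\rangle d\mu\leq\frac1{\sqrt2}\,\|\nabla q\|\,\|\mathcal Lu\|.
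\end{equation}

The space $\mathcal LC_c^\infty$ is dense among the functions of mean zero in $L^2(\mu)$. Indeed, if $f$ is orthogonal to it, then $f$ is smooth and $\mathcal Lf=0$. It follows that $\int|\nabla(\chi f)|^2d\mu=\int f^2|\nabla\chi|^2d\mu$ for all $\chi\in C_c^\infty$. Taking cutoffs equal to $1$ on growing balls, with gradients tending uniformly to $0$, shows that $f$ is constant.

We can therefore choose $u_k\in C_c^\infty$ with $\mathcal Lu_k\to q-\int q\,d\mu$. Since $H$ commutes with $\sigma$, the function $q$ is $\sigma$-invariant. Averaging over the powers of $\sigma$, we may take each $u_k$ to be $\sigma$-invariant. In the limit, \eqref{eq:dual} gives $\operatorname{Var}_\mu(q)\leq\frac12\|\nabla q\|^2$. Hence \eqref{eq:second} is nonpositive.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMK} E.~K. Abalo, K.~A. Milton and L. Kaplan, \emph{Scalar Casimir energies of tetrahedra and prisms}, J. Phys. A \textbf{45} (2012), 425401.

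\bibitem{AS} E. Aurell and P. Salomonson, \emph{On functional determinants of Laplacians in polygons and simplicial complexes}, Comm. Math. Phys. \textbf{165} (1994), 233--259.

\bibitem{BC} F. Barthe and D. Cordero-Erausquin, \emph{Invariances in variance estimates}, Proc. Lond. Math. Soc. \textbf{106} (2013), 33--64.

\bibitem{BS} M. van den Berg and S. Srisatkunarajah, \emph{Heat equation for a region in $\R^2$ with a polygonal boundary}, J. London Math. Soc. \textbf{37} (1988), 119--127.

\bibitem{BPY} P. Biane, J. Pitman and M. Yor, \emph{Probability laws related to the Jacobi theta and Riemann zeta functions, and Brownian excursions}, Bull. Amer. Math. Soc. \textbf{38} (2001), 435--465.

\bibitem{Bog} V.~I. Bogachev, \emph{Gaussian measures}, American Mathematical Society, 1998.

\bibitem{BL} H.~J. Brascamp and E.~H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.

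\bibitem{BLL} H.~J. Brascamp, E.~H. Lieb and J.~M. Luttinger, \emph{A general rearrangement inequality for multiple integrals}, J. Funct. Anal. \textbf{17} (1974), 227--237.

\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi and B. Maurey, \emph{The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems}, J. Funct. Anal. \textbf{214} (2004), 410--427.

\bibitem{CR} D. Cordero-Erausquin and L. Rotem, \emph{Several results regarding the (B)-conjecture}, Geometric aspects of functional analysis, Lecture Notes in Math. 2256, Springer, 2020.

\bibitem{FP} D. Faifman and I. Polterovich, \emph{The Faber--Krahn position of convex bodies and Gaussian measure inequalities}, arXiv:2607.21539.

\bibitem{FR} F. Francesconi and J. Rowlett, \emph{Extrema of spectral determinants on boxes}, arXiv:2606.21442.

\bibitem{Garg} N. Gargava, \emph{On two counterexamples in the geometry of numbers}, arXiv:2607.11695.

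\bibitem{Kal} V. Kalvin, \emph{Determinants of Dirichlet and Neumann Laplacians on constant curvature surfaces with geodesic polygonal boundary}, arXiv:2610.35383.

\bibitem{LS} R.~S. Laugesen and B.~A. Siudeja, \emph{Sums of Laplace eigenvalues: rotations and tight frames in higher dimensions}, J. Math. Phys. \textbf{52} (2011), 093703.

\bibitem{Lieb} E.~H. Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. \textbf{74} (1983), 441--448.

\bibitem{LLS} Y. Liu, X. Lu and Q. Sun, \emph{A unified approach to logarithmic Brunn--Minkowski inequalities and logarithmic Minkowski problems for geometric functionals}, arXiv:2611.33043.

\bibitem{LW} S. Luo and J. Wei, \emph{On Sarnak--Str\"ombergsson conjecture}, arXiv:2609.17356.

\bibitem{Mont} H.~L. Montgomery, \emph{Minimal theta functions}, Glasgow Math. J. \textbf{30} (1988), 75--85.

\bibitem{NaTs} S. Nakamura and H. Tsuji, \emph{The Gaussian correlation inequality for centered convex sets and the case of equality}, arXiv:2504.04337.

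\bibitem{NT} P. Nayar and T. Tkocz, \emph{A note on a Brunn--Minkowski inequality for the Gaussian measure}, Proc. Amer. Math. Soc. \textbf{141} (2013), 4027--4030.

\bibitem{OPS} B. Osgood, R. Phillips and P. Sarnak, \emph{Extremals of determinants of Laplacians}, J. Funct. Anal. \textbf{80} (1988), 148--211.

\bibitem{SS} P. Sarnak and A. Str\"ombergsson, \emph{Minima of Epstein's zeta function and heights of flat tori}, Invent. Math. \textbf{165} (2006), 115--151.

\bibitem{Sch} M. Schaden, \emph{Irreducible many-body Casimir energies of intersecting objects}, EPL \textbf{94} (2011), 41001.

\bibitem{SimF} B. Simon, \emph{Functional integration and quantum physics}, 2nd ed., AMS Chelsea, 2005.

\bibitem{SimT} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., American Mathematical Society, 2005.

\end{thebibliography}

\end{document}
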